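\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Entire Fredholm determinants of least order for semi-classical spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a real-analytic hyperbolic Hamiltonian flow with $n+1$ degrees of freedom, we replace the curvature variables of the Cvitanovi\'c-Vattay evolution operator by the Fock space of $n$ oscillators. The Gutzwiller-Voros zeta function becomes a ratio of entire Fredholm determinants of order at most $3n+1$, where earlier constructions give a bound quadratic in $n$. We prove that $3n+1$ cannot be lowered for any $n\ge1$: for a typical analytic contact horseshoe the zeta function itself has $R^{3n+1-o(1)}$ zeros, and as many poles, in the disk of radius $R$.
\end{abstract}

\maketitle

Calculations on the 3-disk repeller \cite{ER,CRR} showed that the Gutzwiller-Voros zeta function \cite{GV} has poles. Cvitanovi\'c and Vattay \cite{CV} adjoined a tangent direction to the dynamics, and wrote the zeta function of a 3-dimensional flow as a ratio of entire determinants. With $n+1$ degrees of freedom one adjoins a curvature matrix \cite{CVW} or a point of a Grassmannian \cite{FT,CP}. For analytic flows the theory of Rugh \cite{Rugh} and Fried \cite{Fried} then bounds the order of growth by the dimension of the extended space (see also \cite{Jez26}). This dimension is $2n+1+n(n+1)/2$ even if only Lagrangian planes are kept. The extension also brings in extraneous zeros and slows down cycle expansions \cite{CVW}, and we know of no earlier result that says how much of this cost is necessary.

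In this letter we construct an evolution operator (\ref{op}) whose determinants have order at most $3n+1$, Eq.~(\ref{bounds}). We then prove that for typical horseshoes the Gutzwiller-Voros zeros alone require this order, Eq.~(\ref{count}). The first result improves the known bound for all $n\ge2$. The second is new already for $n=1$, where it shows that the determinant of Ref.~\cite{CV}, of order 4, has the least possible order.

The idea behind the operator is that a curvature matrix labels a Gaussian wave packet \cite{CVW}. It has $n(n+1)/2$ entries, but the Gaussians all lie in the Fock space of $n$ oscillators. The linearized flow acts on this space through the metaplectic representation \cite{BH}, whose character is the Gutzwiller amplitude \cite{MW}; the same space is used for semi-classical wave functions in \cite{Reuter}. We attach this Fock space to each point of the flow, so that only $n$ quantum numbers are added to the $2n$ classical ones.

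Consider a real-analytic flow in dimension $2n+1$ whose vector field spans the kernel of a closed real-analytic 2-form. Regular energy shells and contact flows are examples. Let $X$ be a basic set, that is, a compact, transitive, locally maximal hyperbolic set with dense periodic orbits and no equilibria. For large $\operatorname{Re}s$ the zeta function is
\begin{equation}
Z(s)=\exp\Big(-\sum_p\sum_{r\ge1}\frac{t_p^r}{r\,|\det(1-J_p^r)|^{1/2}}\Big),
\qquad t_p=\chi_p\,e^{h_p-sT_p}.
\label{Z}
\end{equation}
Here $p$ runs over the prime cycles in $X$, with periods $T_p$ and transverse stability matrices $J_p$. The number $h_p$ is the integral along $p$ of a complex-valued analytic function. The phase $\chi_p$ is the holonomy of a flat unitary line bundle near $X$, and allows for Maslov indices. For a geodesic flow $s$ is $-i$ times the wave number. The letters $C$ and $c$ in estimates denote positive constants.

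We first replace the flow by finitely many holomorphic maps, as in \cite{Rugh,Fried}. Let $D=\{(x,y)\in\C^n\times\C^n:|x|<1,\ |y|<1\}$, with Euclidean norms. Let $\mathcal B$ be the Banach space of functions holomorphic in $D$ and $C^2$ up to the boundary. Write the Hessian of $S\in\mathcal B$ as
\[
H=\begin{pmatrix}H_{xx}&Q\\ Q^T&H_{yy}\end{pmatrix}.
\]
Call $S$ \emph{contracting} if $|\partial_xS|$, $|\partial_yS|$ and the operator norm $\|H\|$ are bounded by some $\theta<1$. Call it \emph{admissible} if in addition $\det Q$ has no zero on $\overline D$. An admissible $S$ generates a symplectic map $(x,y)\mapsto(x',y')$ by
\begin{equation}
x'=\partial_yS(x,y'),\qquad y=\partial_xS(x,y').
\label{cross}
\end{equation}

We use the following theorem of Bowen (\cite{Bowen}, Secs.~2 and 5; it is recalled in \cite{Jez26}, Sec.~4). There are finitely many finite directed graphs $G$, with signs $\epsilon_G$. Each has a continuous map $\pi$ from its space of bi-infinite paths to $X$, and a continuous positive time function on that space. Flowing the image of a path for this time gives the image of the shifted path. A closed path thus gives a closed orbit, possibly a repeated one, and for any weight $W$ of closed orbits for which the sums converge absolutely,
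\begin{equation}
\sum_{p,r}\frac{W(p^r)}r=\sum_G\epsilon_G\sum_{N\ge1}\frac1N
\sum_{\substack{\text{closed paths in }G\\ \text{of length }N}}W .
\label{bowen}
\end{equation}
Closed paths have a marked starting point. If $X$ is a single cycle, take for $G$ one loop.

To obtain maps of the form (\ref{cross}), give the stable bundle a continuous metric that contracts at a fixed exponential rate for all positive times. The stable and unstable spaces are Lagrangian and dual to each other. Through each point of $X$ choose a transversal with Darboux coordinates $(x,y)$ centered there, the $x$ axes forming an orthonormal stable basis and the $y$ axes the dual unstable basis. These charts can be obtained from finitely many analytic flow boxes by affine changes, so they extend to complex balls of fixed size with uniform bounds.

Now replace $G$ by the graph of its words of great length. The sum (\ref{bowen}) is unchanged, and the paths through a given vertex have images in a set of diameter at most $\eta$, as small as we wish. Attach to the vertex the transversal through one point of this set. Each edge gives a holomorphic passage map between two transversals, with flight time bounded above and below independently of $\eta$. As $\eta\to0$ its value at the origin tends to zero, and its derivative there is $\operatorname{diag}(U,U^{-T})+o(1)$, with $U^{-1}$ bounded and $\|U\|\le\theta_0<1$.

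Magnify the coordinates so that a ball of small radius $\varrho$ becomes the unit ball, and then take $\eta\ll\varrho$. The passage maps become as close to linear as we please on any fixed ball, so they can be solved for $(x',y)$ in terms of $(x,y')$. The form $y\cdot dx+x'\cdot dy'$ is closed. Hence each edge $e$ has a real generating function $S_e$ close to $y\cdot Ux$, and $S_e$ is admissible. The flight time $T_e$ and the integral $h_e$ are bounded holomorphic functions of $(x,y')\in D$, and the holonomy is a constant $\chi_e$. We set
\begin{equation}
w_e=\chi_e\,|\det Q_e|^{1/2}\,e^{h_e-sT_e},
\label{w}
\end{equation}
with the root continued holomorphically from the real points.

For a closed path $e_0\dots e_{N-1}$, with indices taken modulo $N$, consider the map
\begin{equation}
\Phi:\ (x_j,y_j)_j\longmapsto
\big(\partial_yS_{e_{j-1}}(x_{j-1},y_j),\ \partial_xS_{e_j}(x_j,y_{j+1})\big)_j .
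\label{Phi}
\end{equation}
It sends $D^N$ into $\theta\overline D^N$. Its derivative is a permutation matrix times the direct sum of the Hessians, so $\|D\Phi\|\le\theta$ and $\Phi$ has a unique fixed point. The closed orbit of the path crosses the transversals within $O(\eta/\varrho)$ of their centers, and is therefore this fixed point.

The operator is built from two matrices that depend only on $H$. The first acts on Fock space. For multi-indices $c,c'\in\mathbb N^n$ put
\begin{equation}
\mathsf C(c,c')=\sqrt{c!\,c'!}\;[u^cu'^{c'}]\,
\exp\big(\tfrac12u\cdot H_{xx}u+u\cdot Qu'+\tfrac12u'\cdot H_{yy}u'\big),
\label{fock}
\end{equation}
where the square bracket extracts a Taylor coefficient. The second is $\mathsf E=\det Q\cdot\wedge^kJ^T$, where $J$ is the derivative of the map (\ref{cross}) and $0\le k\le2n$. Its rows and columns are labeled by the $k$-element sets $I$ of coordinates. The entries of $\mathsf E$ are, up to sign, minors of $H$. Indeed, when the graph of $J$ is parametrized by $(\delta x,\delta y')$, its Pl\"ucker coordinates are the minors of $H$, and dividing them by $\det Q$ gives those of $J$. Thus $\mathsf E$ is defined even where $\det Q=0$.

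For $\mu=(a,b,c,I)$, with $a,b,c\in\mathbb N^n$, define
\begin{equation}
L_e(\mu,\mu')=[x^ay^{b'}]\ \Big(w_e\,(\partial_yS_e)^{a'}(\partial_xS_e)^{b}\,
\mathsf C_e(c,c')\,\mathsf E_e(I,I')\Big).
\label{op}
\end{equation}
The evolution operator $\mathcal L_k(s)$ has one block for each ordered pair of vertices of $G$, equal to the sum of $L_e$ over the edges from the first to the second. This definition, and the estimates that follow, apply to all complex contracting $S_e$ and all holomorphic weights with $|w_e|\le e^{C(1+|s|)}$.

To estimate the entries, put $\|a\|_*=(|a|!/a!)^{1/2}$. The multinomial theorem gives $\|a\|_*|x^a|\le|x|^{|a|}$. On the torus $|x_i|^2=a_i/|a|$, the number $\|a\|_*^2|x^a|^2$ is the largest of at most $(1+|a|)^n$ terms that sum to 1. Cauchy's inequality on this torus therefore gives
\[
\big|[x^a]f\big|\le\|a\|_*(1+|a|)^{n/2}\sup_{|x|<1}|f| .
\]
Diagonalizing the quadratic form in (\ref{fock}) by a unitary change of variables gives $\sum|\mathsf C(c,c')|^2=\det(1-H^*H)^{-1/2}$. Applied to $H/\sqrt\theta$, this yields $|\mathsf C(c,c')|\le C\theta^{(|c|+|c'|)/4}$. Conjugate $\mathcal L_k$ by the diagonal matrix $\theta^{(|a|-|b|)/2}\|b\|_*/\|a\|_*$. The last three bounds show that the new entries satisfy
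\begin{equation}
|L_e(\mu,\mu')|\le e^{C(1+|s|)}\,\vartheta^{|\mu|+|\mu'|},
\qquad |\mu|=|a|+|b|+|c|,
\label{decay}
\end{equation}
for some $\vartheta<1$. So $\mathcal L_k$ is of trace class on $\ell^2$.

Write $\det(1-z\mathcal L_k(s))=\sum_Nc_N(s)z^N$. This is the cycle expansion: $c_N$ is determined by the closed paths of length at most $N$. It is also, up to sign, the sum of the principal $N\times N$ minors. By Hadamard's inequality the minor on $\mu_1,\dots,\mu_N$ is at most $N^{N/2}e^{C(1+|s|)N}\prod\vartheta^{2|\mu_i|}$. There are $O(d^{3n})$ indices with $|\mu|\le d$, so $\sum|\mu_i|\ge cN^{1+1/(3n)}-CN$. We use this for one factor $\prod\vartheta^{|\mu_i|}$, and sum the other over all sets of indices, which gives at most $C^N/N!$. Summation over $N$ then shows that $F_k(s)=\det(1-\mathcal L_k(s))$ is entire, with
\begin{equation}
|c_N(s)|\le\exp\big(C(1+|s|)N-cN^{1+\frac1{3n}}\big),
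\qquad \log|F_k(s)|\le C(1+|s|)^{3n+1}.
\label{bounds}
\end{equation}
When the data depend holomorphically on parameters, so does $F_k$, and (\ref{bounds}) holds locally uniformly.

We now compute the contribution of a closed path to $\tr\mathcal L_k^N$. The factors (\ref{op}) extract coefficients in disjoint sets of variables $(x_j,y_{j+1})$. The sum over all $a_j,b_j$ is therefore the trace, in the monomial basis, of a weighted composition operator $f\mapsto W\cdot f\circ\Phi$. For a holomorphic $\Phi$ that maps a bounded domain strictly into itself, this trace is $W/\det(1-D\Phi)$ at the fixed point \cite{Ruelle}. The sum over the $c_j$ is a convergent Gaussian integral,
\[
\tr\prod_j\mathsf C_{e_j}=\int\prod_j\frac{d^{2n}u_j}{\pi^n}\,
\exp\sum_j\Big(\tfrac12(\bar u_j,u_{j+1})\cdot H_{e_j}(\bar u_j,u_{j+1})-\bar u_j\cdot u_j\Big)
=\det(1-D\Phi)^{-1/2}.
\]
The root is continued from $D\Phi=0$, and is positive for real data. The sum over the $I_j$ gives $\prod\det Q_{e_j}\cdot\tr\wedge^kJ$, where $J=J_{e_{N-1}}\cdots J_{e_0}$ is now the stability matrix of the whole path.

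These factors are related by
\begin{equation}
\det(1-D\Phi)=(-1)^n\det(1-J)\prod_j\det Q_{e_j}.
\label{hill}
\end{equation}
To see this, linearize (\ref{cross}):
\[
\begin{pmatrix}1&-H_{yy}\\0&-Q\end{pmatrix}\begin{pmatrix}\delta x'\\ \delta y'\end{pmatrix}
=\begin{pmatrix}Q^T&0\\H_{xx}&-1\end{pmatrix}\begin{pmatrix}\delta x\\ \delta y\end{pmatrix}.
\]
Up to the order of its rows, $1-D\Phi$ is the block cyclic matrix of these equations. Block elimination gives (\ref{hill}) up to a sign that depends only on $n$ and $N$. The sign is fixed by the case $H_{xx}=H_{yy}=0$, in which both sides equal $\det(1-Q_{e_0}\cdots Q_{e_{N-1}})^2$. With the weights (\ref{w}) we obtain the trace formula
\begin{equation}
\tr\mathcal L_k^N=\sum_{\text{closed paths}}
\frac{(-1)^n\,\tr\wedge^kJ}{\det(1-J)}\;
\frac{\prod_j\chi_{e_j}e^{h_{e_j}-sT_{e_j}}}{|\det(1-J)|^{1/2}} .
\label{trace}
\end{equation}
Since $\sum_k(-1)^k\tr\wedge^kJ=\det(1-J)$, Eq.~(\ref{bowen}) gives, for large $\operatorname{Re}s$,
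\begin{equation}
Z(s)=\prod_G\prod_{k=0}^{2n}F_{G,k}(s)^{\epsilon_G(-1)^{k-n}} .
\label{main}
\end{equation}
This is our first result. \emph{For every basic set as above, $Z$ is a ratio of finite products of entire Fredholm determinants that obey (\ref{bounds}). The numerator vanishes at every zero of $Z$, and $Z$ has $O(R^{3n+1})$ zeros and poles in $|s|<R$.} The count follows from Jensen's formula.

For the geodesic flow of a closed analytic $d$-manifold of negative curvature, the bound on the order drops from $(d^2+3d-2)/2$ to $3d-2$. For $n=1$ and a single graph, (\ref{main}) reads $Z=F_1/F_0^2$. In the notation of Ref.~\cite{CV}, Eq.~(\ref{trace}) gives $F_0=F_-(\frac32)F_+(\frac52)$ and $F_1=F_+(\frac12)F_0F_-(\frac72)$, which recovers the factorization found there.

It is conceivable that most zeros cancel in (\ref{main}), leaving room for a smaller determinant. We show that typically they do not. Fix a strongly connected graph $G$ that is not a single cycle, fix phases $\chi_e$, and take $h_e=0$. Given real admissible functions $S_e$, put
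\begin{equation}
T_e=S_e-y\cdot\partial_yS_e .
\label{contact}
\end{equation}
Then $dT_e=y\cdot dx-y'\cdot dx'$, so suspension with these flight times preserves the contact form $dt-y\cdot dx$. Each bi-infinite path determines a unique orbit of (\ref{cross}) in $D$, by contraction in a weighted $\ell^2$ norm. We call $(S_e)$ a \emph{contact horseshoe} if the flight times on these orbits are positive, and if a vertex together with a point of the orbit determines the path. The suspension is then a basic set of an analytic contact flow, and (\ref{main}) holds with the single graph $G$. Both conditions are open, the second because it asks that finitely many pairs of compact sets be disjoint. So contact horseshoes form an open set $\mathcal H$ in a real Banach space.

Let $\mathcal N(R)$ count either the zeros or the poles of $Z$ in $|s|<R$, with multiplicity. Our second result is the following. \emph{Every contact horseshoe lies in a finite-dimensional real-analytic family of contact horseshoes, for Lebesgue almost every member of which both counts satisfy
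\begin{equation}
\lim_{R\to\infty}\frac{\log\mathcal N(R)}{\log R}=3n+1,
\qquad \limsup_{R\to\infty}\frac{\mathcal N(R)}{R^{3n+1}}>0 .
\label{count}
\end{equation}
Moreover, both counts have $\limsup\log\mathcal N(R)/\log R=3n+1$ on a dense $G_\delta$ subset of $\mathcal H$.}

The proof has three steps. A finite-dimensional calculation shows that one extra branch splits the degenerate spectrum of a single cycle. We then deform the given horseshoe to a single cycle, and show that many zeros remain there after all common factors are removed. Finally, plurisubharmonicity carries the count back to real parameters.

For the first step, give $\mu$ the \emph{level} $m=a+b+c+\iota\in\mathbb N^n$, where $\iota_i$ is the number of true statements among $x_i\in I$ and $y_i\notin I$. Use the weight $w=(\det Q)^{1/2}e^{-sT}$, with $T$ given by (\ref{contact}). For $S=\sum\lambda_ix_iy_i+1$ the matrix (\ref{op}) is diagonal, with entry $e^{-s}\lambda^{m+1/2}$ at level $m$, where $\lambda^{m+1/2}=\prod\lambda_i^{m_i+1/2}$. The indices counted with the sign $(-1)^{k-n}=(-1)^{|\iota|}$ have generating function $\prod(1-u_i)^2/(1-u_i)^3$. Their signed number at each level is thus 1, so for a single cycle almost everything does cancel.

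Let $\mathcal V$ be a small ball about $x\cdot y$ in the complex space $\mathcal B$. For $S\in\mathcal V$ each entry (\ref{op}) is still defined, and is holomorphic in $S$. Let $M_k$ be the finite block whose rows and columns have level $m$, and put
\[
r(z)=\prod_k\det(z-M_k)^{(-1)^{k-n}},\qquad \nu(m)=\prod_i\frac{m_i^2}4 .
\]
\emph{For fixed $m\ne0$ and $s\ne0$, the function $r$ has at least $\nu(m)$ zeros for all $S$ in an open dense subset of $\mathcal V$.} Failure means that the numerator and denominator have a common factor of too high a degree. This is a holomorphic rank condition on their Sylvester matrix, so one example in $\mathcal V$ suffices.

We start the example from a quadratic polynomial $S$ with $Q=1$ and $S(0)=0$, and add $\eta\,x_1y_1x^my^m$. The rows and columns of level $m$ have $a\le m$ and $b'\le m$, so we may compute modulo all $x_i^{m_i+1}$ and $y_i^{m_i+1}$. Modulo these, $T$ and $\nabla S$ do not change. The only change in $H$ is the addition of $\eta(m_1+1)^2x^my^m$ to $Q_{11}$. This affects only the entry with $a=b'=m$, whose row and column are forced to be
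\[
\mu_+=(m,0,0,I_0),\qquad \mu_-=(0,m,0,I_0),\qquad I_0=\{y_1,\dots,y_n\}.
\]
There $k=n$ and $\mathsf C=\mathsf E=1$, so the entry changes by $\eta'=\eta(m_1+1)^2/2$. Hence $r(z)$ is multiplied by $1-\eta'g(z)$, where
\[
g(z)=(z-M_n)^{-1}(\mu_-,\mu_+)
\]
is computed at $\eta=0$. For small $\eta'\ne0$ this factor has a zero near each pole of $g$, and that zero is not an eigenvalue of any unperturbed $M_k$. It remains to choose the quadratic polynomial so that $g$ has at least $\nu(m)$ distinct poles. We shall use the fact that this number cannot drop under a small change of the matrix.

Take first $n=1$, and
\[
S=xy+\gamma x+\tfrac12\sigma x^2+\alpha y+\tfrac12\sigma'y^2,
\qquad T=\gamma x+\tfrac12\sigma x^2-\tfrac12\sigma'y^2 .
\]
Represent the index $(a,b,c)$ by $x^aY^bu^c/(b!\sqrt{c!})$, and the sets $I=\{x\},\{y\}$ by the standard basis of $\C^2$. The matrix (\ref{op}) is the product of the matrices for $(\gamma,\sigma)$ alone and for $(\alpha,\sigma')$ alone, as one sees by multiplying Taylor series. Explicitly,
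\[
L=\exp\Big(\gamma(Y-sx)+\sigma\big(xY-\tfrac s2x^2+k_+\big)\Big)
\exp\Big(\alpha\partial_x+\sigma'\big(\partial_x\partial_Y+\tfrac s2\partial_Y^2+k_-\big)\Big),
\]
\[
k_+=\tfrac12u^2+\begin{pmatrix}0&-1\\0&0\end{pmatrix},\qquad
k_-=\tfrac12\partial_u^2+\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Change variables to $q=Y-sx$ and $v=Y$; this is the splitting of a prequantum operator into a quantum and a transverse oscillator used in \cite{FTpre}. Then
\[
L=e^{\gamma q+\sigma K_+}e^{-s\alpha\partial_q+\sigma'K_-},\qquad
K_+=-\frac{q^2}{2s}+K'_+,\qquad K_-=-\frac s2\partial_q^2+K'_-,
\]
with $K'_+=v^2/2s+k_+$ and $K'_-=s\partial_v^2/2+k_-$. The operators $q,K_+$ raise the level by 1 and 2, and $\partial_q,K_-$ lower it by 1 and 2. Choose $-s\alpha\gamma=1$ and $\sigma\sigma'=\beta$, and then multiply all four coefficients by $\varepsilon$. The block of level $m$ becomes
\begin{equation}
M_1=1+\varepsilon^2(q\partial_q+\beta K_+K_-)+O(\varepsilon^3).
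\label{eff}
\end{equation}
So it suffices to count the poles of $g$ with $M_1$ replaced by $q\partial_q+\beta K_+K_-$.

Let $\phi=1\otimes(0,1)^T$ be the vector with $c=0$ and $I=I_0$. It satisfies $k_-\phi=0$ and $[k_-,k_+]\phi=-\frac12\phi$, and therefore
\[
k_-k_+^j\phi=j(j-\tfrac32)\,k_+^{j-1}\phi .
\]
Let $U_l$ be the span of $\psi_j=v^{l-2j}k_+^j\phi$, $0\le j\le l/2$. The direct sum of the spaces $q^dU_{m-d}$, $0\le d\le m$, is invariant. It contains the basis vector $\mu_+$, which is $s^{-m}(v-q)^m\phi$. The component of this vector in $q^dU_{m-d}$ is a nonzero multiple of $q^d\psi_0$. On the same summand, the $\mu_-$ coordinate is $m!$ times the coefficient of $q^d\psi_0$. The diagonal block of $K_+K_-$ there is $d(d-1)/4+K'_+K'_-$. A Schur complement now shows that, as $\beta\to0$, the function $\beta g(d+\beta z)$ tends to a nonzero multiple of
\begin{equation}
\big(z-\tfrac14d(d-1)-K'_+K'_-\big)^{-1}(\psi_0,\psi_0),
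\label{jacobi}
\end{equation}
computed on $U_l$ with $l=m-d$.

In the basis $\psi_j$ the operator $K'_+K'_-$ is tridiagonal. Its off-diagonal entries are $s(l-2j)(l-2j-1)/2$ and $j(j-\frac32)/2s$, and none of them vanishes. Consecutive corner minors of its characteristic matrix are therefore coprime, and each eigenvalue gives a pole of (\ref{jacobi}). To find the eigenvalues, note that $[K'_-,K'_+]=l$ on $U_l$, and that $K'_+$ embeds $U_{l-2}$ in $U_l$ with codimension one. The spectrum on $U_l$ thus consists of 0 and of the spectrum on $U_{l-2}$ shifted by $l-2$. By induction the eigenvalues are $j(l-1-j)$, $0\le j\le l/2$, and at least $l/2$ of them are distinct. For small $\beta\ne0$ the poles near different integers $d$ are separated, so $g$ has at least $\sum_{l\le m}l/2\ge m^2/4$ distinct poles.

For general $n$, take for $S$ a sum of such polynomials in the pairs $(x_i,y_i)$, with $\varepsilon$ replaced by $\varepsilon\rho_i$. On the tensor product of the $n$ spaces just used, $M_n=1+\varepsilon^2\sum\rho_i^2N_i+O(\varepsilon^3)$, where $N_i$ is the operator in parentheses in (\ref{eff}). The $(\mu_-,\mu_+)$ entry of $\exp(t\sum\rho_i^2N_i)$ is a product of $n$ exponential polynomials in $t$, each with at least $m_i^2/4$ frequencies. For generic $\rho_i$ all sums of frequencies are distinct. A Laplace transform gives at least $\nu(m)$ distinct poles, which completes the first step.

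For the second step, choose a simple cycle $\mathcal C$ in $G$, of length $\ell$. Choose also a path, of length $\ell'$, that leaves $\mathcal C$ by an edge $e_*\notin\mathcal C$ and returns to $\mathcal C$ by a shortest route; we call it the excursion. Fix $\lambda_i\in(0,1)$ with rationally independent logarithms. Define a complex system $S^*$ by
\[
S^*_e=\sum_i\lambda_ix_iy_i+1\quad(e\ne e_*),\qquad
S^*_{e_*}(x,y)=\widetilde S(x/2,y/2),\quad\widetilde S\in\mathcal V .
\]
These functions are admissible, and the rescaling only multiplies the blocks $M_k$ of $\widetilde S$ by $2^{-2|m|-n}$. Let $\chi$ be any product of $\prod_{e\in\mathcal C}\chi_e$ with a fourth root of unity. For each $m$, the solutions of
\begin{equation}
\chi\,\lambda^{\ell(m+1/2)}e^{-\ell s}=1
\label{lattice}
\end{equation}
form a vertical progression $s_{m,j}$, $j\in\mathbb Z$, in the open left half-plane. Different $m$ give different real parts. By Baire's theorem we can choose $\widetilde S$ so that the conclusion of the first step holds at $s=s_{m,j}$ for all $m\ne0$, all $j$ and all four $\chi$.

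The complex admissible functions form an open set, and it is path connected. Indeed, we may shrink $S$ by a constant factor, remove its affine part, and deform it to its quadratic part through $\rho^{-2}S(\rho x,\rho y)$. Small quadratic forms with $\det Q\ne0$ form a connected set. So the given horseshoe $S^0$ can be joined to $S^*$ by a path of admissible systems. Parametrize it by $\zeta\in[0,i]$ and extend it to $[-i,0]$ by complex conjugation. Approximate it by a polynomial with the same symmetry and the same values at $0,\pm i$. This gives a family $S^\zeta$ that is real for real $\zeta$ and admissible on a thin open rectangle containing $[0,i]$, with $S^i=S^*$. Let $T_e^\zeta$ be its flight times (\ref{contact}). Let $\omega_e^\zeta$ be the continuation of $|\det Q_e|^{1/2}$ from $\zeta=0$. At $\zeta=i$ it differs from $(\det Q_e)^{1/2}$ by a fourth root of unity.

Our family has parameters $\xi=(\zeta,\delta,(\tau_e)_{e\notin\mathcal C})$, and is given by
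\begin{equation}
S_e=S_e^\zeta\quad(e\in\mathcal C),\qquad
S_e=\delta^2S_e^\zeta+\tau_e\quad(e\notin\mathcal C).
\label{family}
\end{equation}
For real $\xi$ near $(0,1,0)$ it consists of contact horseshoes near $S^0$. We let $\xi$ range over the complex domain $\Omega$ in which $\zeta$ lies in the rectangle, $\delta$ lies in a disk about 0 of radius slightly larger than 1, and $\tau_e\in\C$. All $S_e$ are contracting there. The weights off the cycle are
\[
w_e=\kappa_e\,\chi_e\,\omega_e^\zeta\,e^{-s\delta^2T_e^\zeta},
\qquad \kappa_e=\delta^ne^{-s\tau_e}.
\]
For the moment treat the $\kappa_e$ as independent complex variables. The products $F_{\rm ev}$ and $F_{\rm odd}$ of the $F_k$ with $k-n$ even and odd are holomorphic in $(\zeta,\delta,\kappa,s)$ on a convex domain. On such a domain every divisor is the divisor of a function \cite{Hormander}. We may therefore write
\[
F_{\rm ev}=\Theta A,\qquad F_{\rm odd}=\Theta B,
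\]
with holomorphic $\Theta,A,B$, where the common zero set of $A$ and $B$ has codimension at least two.

Put $\zeta=i$ and $\delta=1$. Let $\kappa_e=t$ on the excursion, and $\kappa_e=0$ on the other edges off $\mathcal C$. Every closed path of nonzero weight passes through the initial vertex of $e_*$, and there are two loops of first return. Hence
\[
F_k=\det\big(1-\Delta(s)-t^{\ell'}L_{e_*}(s)\Delta'(s)\big),
\]
where $\Delta,\Delta'$ are diagonal with nonzero entries that depend only on the level. The entries of $\Delta$ are the left side of (\ref{lattice}), for one of the four $\chi$. At $s=s_{m,j}$ the matrix $1-\Delta$ vanishes on level $m$ and is invertible on the other levels. Take the Schur complement onto level $m$, and put $s=s_{m,j}+c_0t^{\ell'}z/\ell$. Here $c_0\ne0$, which does not depend on $k$, is the factor by which the level $m$ block of $L_{e_*}\Delta'$ differs from the block $M_k$ of $\widetilde S$. We obtain
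\[
F_k=(c_0t^{\ell'})^{\dim M_k}\big(f_k\det(z-M_k)+O(t)\big),\qquad f_k\ne0,
\]
locally uniformly in $z$. Thus $t^{-\ell'}A/B$ tends to a nonzero multiple of $r(z)$ away from the eigenvalues of the $M_k$. By the argument principle, for small $t\ne0$ the function $A$ has at least $\nu(m)$ zeros that tend to $s_{m,j}$ with $t$. By Hurwitz's theorem, at $\kappa=0$ it vanishes at $s_{m,j}$ to order at least $\nu(m)$. At $\kappa=0$ the ratio $A/B$ is the zeta function of $\mathcal C$ alone, whose zero at $s_{m,j}$ is simple. So $B$ vanishes there to order at least $\nu(m)-1$.

At $\kappa=0$ the functions $F_{\rm ev},F_{\rm odd}$ do not depend on $\delta$, and are not identically zero in $s$. The zeros of $A$ and $B$ move continuously with $\delta$ inside a fixed discrete set, so they do not move at all. The same orders of vanishing therefore occur at $\delta=0$. Now substitute $\kappa_e=\delta^ne^{-s\tau_e}$, and regard $A,B$ as functions on $\Omega\times\C$. At $\xi_*=(i,0,0)$ we have $\kappa=0$. Summing $\nu(m)-1$ over $1\le m_i\le cR$ and $|j|\le cR$ shows that $A(\xi_*,\cdot)$ and $B(\xi_*,\cdot)$ each have at least $cR^{3n+1}$ zeros in $|s|<R$, for all large $R$.

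Where $\delta s\ne0$ the substitution is locally biholomorphic, so the common zero set of $A$ and $B$ still has codimension at least two there. Its projection to $\Omega$ lies in a countable union of complex submanifolds of positive codimension, and is pluripolar. For all other $\xi$ with $\delta\ne0$, the zeros of $A(\xi,\cdot)$ and $B(\xi,\cdot)$ in $s\ne0$ are exactly the zeros and poles of $Z$.

The third step is a form of Lelong's theorem on the order of an entire function depending on parameters \cite{LG}. That theorem has been applied to scattering resonances in \cite{Chr} and to Ruelle spectra in \cite{BN}; the summation device below is as in \cite{DV}. \emph{Let $A,F$ be holomorphic on $\Omega\times\C$, with $A$ dividing $F$ and $\log|F|\le C(1+|s|)^\rho$ locally uniformly in $\xi$. Suppose that $F(\xi_*,\cdot)\not\equiv0$, and that $A(\xi_*,\cdot)$ has at least $cR^\rho$ zeros in $|s|<R$ for all large $R$. Then for $\xi$ outside a pluripolar set the zeros of $A(\xi,\cdot)$ obey (\ref{count}), with $\rho$ in place of $3n+1$.}

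To prove this, remove from $\Omega$ the proper analytic set on which $F(\xi,\cdot)\equiv0$. The rest is connected, and it suffices to work in a relatively compact subdomain of it that contains $\xi_*$. Let $u(\xi,R)$ be the mean of $\log|A(\xi,\cdot)|$ over $|s|=R$. It is nondecreasing in $R$, and $u(\xi,|z|)$ is plurisubharmonic in $(\xi,z)$. By Jensen's formula, $u(\xi,R)-u(\xi,1)$ is at most the same difference for $F$. The mean of $\log|F|$ over the unit circle is locally bounded below, as one sees by comparison with a smaller circle free of zeros. Hence $u(\xi,R)\le CR^\rho$ for $R\ge1$, while $u(\xi_*,R)\ge cR^\rho$ for large $R$.

For large $j$ put $R_j(\xi)=\sup\{R:u(\xi,R)<e^{j^2}\}$. The Hartogs domain $|z|<R_j(\xi)$ is a sublevel set of a plurisubharmonic function, so it is pseudoconvex over each ball. Therefore
\[
v_j=j^2/\rho-\log R_j
\]
is plurisubharmonic. The two bounds on $u$ give $v_j\le C$ everywhere and $v_j(\xi_*)\ge-C$. The function $\sum j^{-2}(v_j-C)$ is then plurisubharmonic and finite at $\xi_*$, hence finite outside a pluripolar set. There $v_j=o(j^2)$, and monotonicity in $R$ gives $\log u(\xi,R)/\log R\to\rho$. Next, the upper regularization of $\limsup v_j$ is plurisubharmonic and finite at $\xi_*$, and it differs from $\limsup v_j$ only on a pluripolar set \cite{BT}. Outside a pluripolar set we thus also have $\limsup u(\xi,R)/R^\rho>0$. Jensen's formula converts these two statements into (\ref{count}).

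Apply this to the pairs $A,F_{\rm ev}$ and $B,F_{\rm odd}$, with $\rho=3n+1$. A pluripolar set meets the real parameters in a set of Lebesgue measure zero, so (\ref{count}) holds for almost every real member of (\ref{family}) near $S^0$. For the last assertion, consider the horseshoes for which $\mathcal N(R)>R^{3n+1-1/j}$ for some $R>j$. They form an open set, because zeros and poles of $Z$ persist under perturbation by the argument principle. We have just shown that this set is dense. Intersecting over $j$ and over the two counts finishes the proof.

In conclusion, $3n+1$ is the exact order needed for a determinant that contains the semi-classical spectrum. When (\ref{count}) holds, Jensen's formula shows that any nonzero entire function vanishing at the zeros of $Z$, with their multiplicities, has order at least $3n+1$. No such function can have a cycle expansion obeying the first bound of (\ref{bounds}) with an exponent $\gamma>1+1/(3n)$, since its order would then be at most $\gamma/(\gamma-1)<3n+1$. The lower bound cannot hold for every flow: for a convex co-compact hyperbolic surface, $Z$ is a shifted Selberg zeta function, which is entire of order 2 \cite{GLZ}. Our perturbations are made among contact flows. We have not determined the order for a particular billiard, or for typical members of the narrower classes of billiards and Riemannian geodesic flows.

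\begin{thebibliography}{99}
\bibitem{ER} B. Eckhardt and G. Russberg, Phys. Rev. E {\bf 47}, 1578 (1993).
\bibitem{CRR} P. Cvitanovi\'c, P. E. Rosenqvist, G. Vattay and H. H. Rugh, Chaos {\bf 3}, 619 (1993).
\bibitem{GV} M. C. Gutzwiller, \emph{Chaos in Classical and Quantum Mechanics} (Springer, 1990); A. Voros, J. Phys. A {\bf 21}, 685 (1988).
\bibitem{CV} P. Cvitanovi\'c and G. Vattay, Phys. Rev. Lett. {\bf 71}, 4138 (1993); chao-dyn/9307012.
\bibitem{CVW} P. Cvitanovi\'c, G. Vattay and A. Wirzba, \emph{Quantum fluids and classical determinants}, chao-dyn/9608012.
\bibitem{FT} F. Faure and M. Tsujii, Invent. Math. {\bf 208}, 851 (2017).
\bibitem{CP} Y. Chaubet and V. Petkov, \emph{Dynamical zeta functions for billiards}, arXiv:2201.00683.
\bibitem{Rugh} H. H. Rugh, Nonlinearity {\bf 5}, 1237 (1992); Ergodic Theory Dynam. Systems {\bf 16}, 805 (1996).
\bibitem{Fried} D. Fried, Commun. Math. Phys. {\bf 174}, 161 (1995).
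\bibitem{Jez26} M. J\'ez\'equel, \emph{Bound on the number of Ruelle resonances for Gevrey hyperbolic flows}, arXiv:2604.13702.
\bibitem{BH} V. Bargmann, Comm. Pure Appl. Math. {\bf 14}, 187 (1961); R. Howe, Proc. Sympos. Pure Math. {\bf 48}, 61 (1988).
\bibitem{MW} B. Mehlig and M. Wilkinson, \emph{Semiclassical trace formulae using coherent states}, cond-mat/0012027.
\bibitem{Reuter} M. Reuter, \emph{Background-quantum split symmetry and phase-space path-integrals}, hep-th/9812178.
\bibitem{Bowen} R. Bowen, Amer. J. Math. {\bf 95}, 429 (1973). The counting argument extends A. Manning, Bull. London Math. Soc. {\bf 3}, 215 (1971).
\bibitem{Ruelle} D. Ruelle, Invent. Math. {\bf 34}, 231 (1976); O. F. Bandtlow and O. Jenkinson, Ergodic Theory Dynam. Systems {\bf 28}, 1701 (2008).
\bibitem{FTpre} F. Faure and M. Tsujii, \emph{Prequantum transfer operator for symplectic Anosov diffeomorphism}, Ast\'erisque {\bf 375} (2015).
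\bibitem{Hormander} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed. (North-Holland, 1990).
\bibitem{LG} P. Lelong and L. Gruman, \emph{Entire Functions of Several Complex Variables} (Springer, 1986), Ch.~1.
\bibitem{Chr} T. Christiansen, Commun. Math. Phys. {\bf 259}, 711 (2005); D. Borthwick, T. J. Christiansen, P. D. Hislop and P. A. Perry, arXiv:1005.5400.
\bibitem{BN} O. F. Bandtlow and F. Naud, arXiv:1605.06247; M. J\'ez\'equel, Ann. H. Lebesgue {\bf 7}, 673 (2024).
\bibitem{DV} T.-C. Dinh and D.-V. Vu, \emph{Asymptotic number of scattering resonances for generic Schr\"odinger operators}, arXiv:1207.4273.
\bibitem{BT} E. Bedford and B. A. Taylor, Acta Math. {\bf 149}, 1 (1982).
\bibitem{GLZ} L. Guillop\'e, K. K. Lin and M. Zworski, Commun. Math. Phys. {\bf 245}, 149 (2004).
\end{thebibliography}

\end{document}
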